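# Far-field momentum tail of the quantum depletion in a Bose gas released from a trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-momentum tail of a weakly interacting Bose gas after a long time of flight. The time-dependent Bogoliubov equations are solved at large $k$ around the full Gross-Pitaevskii solution, with no Thomas-Fermi, local-density or adiabatic approximation. After a sudden release, the $k^{-4}$ tail of the quantum depletion is replaced by an anisotropic $k^{-12}$ tail, whose coefficient is fixed by the contact and the trap curvature. An exponential switch-off gives $k^{-16}$. For a cylindrical condensate we also prove an explicit bound at all axial momenta above twice the inverse healing length. With the parameters of metastable helium experiments, it lies more than four orders of magnitude below the reported tails.

---

Repulsive interactions keep part of a Bose gas out of the condensate even at zero temperature [1]. The expelled atoms form pairs, and their momentum distribution falls off as $\mathcal C/[(2\pi)^3k^4]$, where $\mathcal C$ is Tan's contact [2]. Momenta are usually measured by opening the trap and letting the cloud expand. Since the atoms keep interacting after the release, it is not obvious how much of this tail reaches the detector.

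Chang *et al.* [3] observed an isotropic $k^{-4}$ tail in the far field of a metastable helium condensate, about 6.5 times stronger than the in-trap prediction. They left open whether the quantum depletion could produce it. Qu, Pitaevskii and Stringari [4] solved the two-body problem in an isotropic trap and found a $k^{-12}$ tail. For the many-body Bose gas they used an adiabatic ansatz, which makes the contact decay but does not give the remaining tail.

Later studies disagree. Ross *et al.* [5] measured tails about 8 times the in-trap value. They also simulated the Bogoliubov dynamics, fitted a surviving $k^{-4}$ tail with 1.64(9) times the in-trap amplitude, and concluded that the adiabatic ansatz fails. Cayla *et al.* [6] found instead that the tail of Ref. [3] disappears when spin impurities are removed.

In this letter, we derive the far-field tail of a pure gas within Bogoliubov theory. The result extends the two-body law of Ref. [4] to a many-body condensate, to anisotropic and anharmonic traps, to non-zero temperature and to a finite switch-off time. We then give a bound that applies at the measured momenta, and a weaker one that holds for the exact $N$-body dynamics. All proofs are in the Supplementary material.

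We set $\hbar=m=1$ and $g=4\pi a>0$. The trap is $V=\frac12\sum_i\omega_i^2r_i^2+V_1$, where $V_1$ is smooth and bounded together with all its derivatives. It is multiplied by a factor $\lambda(t)$, equal to one for $t<0$. The condensate $\phi$ and the field $\psi$ of the non-condensed atoms obey [7]

$$
\begin{aligned}
i\partial_t\phi&=H_{\rm GP}\,\phi,\qquad H_{\rm GP}=-\tfrac12\Delta+\lambda V+g|\phi|^2-\mu,\\
i\partial_t\psi&=\big(H_{\rm GP}+Q\,g|\phi|^2Q\big)\psi+Q\,g\phi^2\bar Q\,\psi^\dagger ,
\end{aligned}\tag{1}
$$

where $Q$ projects orthogonally to $\phi$. Before the release, $\phi=\phi_0>0$ is the ground state, normalized to the condensate atom number, and the quasi-particles are in equilibrium at a temperature $T\ge0$. The contact is $\mathcal C=\int(g\phi_0^2)^2\,d^3r$. The quantity of interest is the ballistic distribution

$$
n_\infty(\mathbf k)=\lim_{t\to\infty}t^3\,\langle\psi^\dagger\psi\rangle(\mathbf r=\mathbf kt,t),
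$$

with the limit taken in $L^1$. The contribution of the condensate itself decays faster than any power of $k$.

Our main result involves the following combination of trap curvatures, with $\hat{\mathbf k}=\mathbf k/k$:

$$
\Lambda(\mathbf r,\hat{\mathbf k})=\Delta V-2(\hat{\mathbf k}\cdot\nabla)^2V .\tag{2}
$$

The limits below hold along every fixed direction, for every $g$, atom number and $T$.

**(I)** For a sudden release ($\lambda=0$ at $t>0$),

$$
\lim_{k\to\infty}k^{12}\,n_\infty(\mathbf k)=\frac1{(2\pi)^3}\int\big(g\phi_0^2\big)^2\,\Lambda(\mathbf r,\hat{\mathbf k})^2\,d^3r .\tag{3}
$$

**(II)** For a harmonic trap switched off as $\lambda=e^{-t/t_r}$, with $\omega_it_r\le1$,

$$
\lim_{k\to\infty}\kappa^{16}\,n_\infty(\mathbf k)=\frac{\mathcal C\,\Lambda(\hat{\boldsymbol\kappa})^2}{(2\pi)^3\,t_r^2\,\prod_iJ_0(2\omega_it_r)},\qquad \kappa_i=\frac{k_i}{J_0(2\omega_it_r)},\tag{4}
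$$

where $J_0$ is the Bessel function.

**(III)** If the scattering length jumps to $a'\ge0$ at the moment of a sudden release,

$$
\lim_{k\to\infty}k^{4}\,n_\infty(\mathbf k)=\Big(1-\frac{a'}a\Big)^2\frac{\mathcal C}{(2\pi)^3}.\tag{5}
$$

For $a'=0$, Eq. (5) returns the in-trap tail. In an isotropic harmonic trap, the ratios of Eqs. (3) and (5) to that tail agree with the two-body results of Ref. [4].

A simple picture, which the proof does not use, explains Eq. (3). A virtual pair $(\mathbf k,-\mathbf k)$ at density $n$ has amplitude $-gn/k^2$ and energy $k^2$. Just after the release the gas flows with velocity $t\nabla V$. This flow lowers both $n$ and the relative momentum of the pair, so that $n/k^2$ changes by the fraction $-\Lambda t^2/2$. Only the second time derivative of the amplitude jumps. The part of the amplitude that fails to follow is therefore $\Lambda/k^4$.

The proof follows the pairs through a Riccati equation of the kind used in pair-excitation theory [8]. We solve it order by order in $1/k$, a technique borrowed from the construction of adiabatic vacua in curved spacetime [9].

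In a harmonic trap, and with units restored, Eq. (3) reads

$$
n_\infty(\mathbf k)\simeq\frac{\mathcal C}{(2\pi)^3k^4}\left[\frac{m^2}{\hbar^2k^4}\sum_i\omega_i^2\big(1-2\hat k_i^2\big)\right]^2 .\tag{6}
$$

This tail is strongly anisotropic, and its coefficient vanishes on a cone when one $\omega_i^2$ exceeds the sum of the other two. For the frequencies $(438,419,89)$ Hz of Ref. [3], it is over 200 times weaker in the radial plane than along the long axis.

Ref. [3] suggested that a sudden change of scattering length, from about 142 to 100 Bohr radii, might preserve the depletion. By Eq. (5), this change yields only $0.09\,\mathcal C$. Equation (4) covers an exponential switch-off with the time constant of Ref. [5]. The $k^{-4}$ law fitted there is thus not the large-$k$ behavior of the Bogoliubov dynamics started from equilibrium.

An asymptotic law leaves room for a $k^{-4}$ window at intermediate momenta. To address this, we consider a cylinder of radial frequency $\omega$, periodic along $z$ with length $L$, and released suddenly at $T=0$. Let $\xi=\hbar/\sqrt{2m\mu}$ and $a_\perp=\sqrt{\hbar/m\omega}$. The in-trap law $\mathcal C/[(2\pi)^3k^4]$ assigns $N_{\rm Tan}(k_z)=\mathcal C/(4\pi Lk_z^2)$ atoms to the axial momentum $k_z$. We prove that the number found after the expansion satisfies

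$$
N_\infty(k_z)\le\frac{7\times10^3}{(k_za_\perp)^8}\,N_{\rm Tan}(k_z)\qquad\text{whenever } |k_z|\xi\ge2 .\tag{7}
$$

The constant is not optimized, but it is independent of $\mu/\hbar\omega$. The bound therefore holds arbitrarily deep in the Thomas-Fermi regime.

The typical parameters of Ref. [3] correspond to $\xi\approx0.53\ \mu$m and $a_\perp\approx2.4\ \mu$m. The power law was seen for $k>4.3\ \mu{\rm m}^{-1}$, that is $k\xi\gtrsim2.3$. In this range, Eq. (7) gives $N_\infty/N_{\rm Tan}\lesssim5\times10^{-5}$. The measured tail was isotropic and larger than the in-trap one.

Equation (1) assumes $ka\ll1$ and omits interactions between quasi-particles. One statement can be made without these approximations. Take $N\ge2$ bosons with any bounded, non-negative, finite-range interaction, released suddenly from an eigenstate of energy $E$ in a harmonic trap. The far-field distribution of all the atoms then obeys

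$$
\int k^8\,n_\infty(\mathbf k)\,d^3k\le432\,E^4 .\tag{8}
$$

In a fixed trap at fixed $Na$, one has $E\propto N$ while $\mathcal C$ stays finite. Equation (8) then excludes a tail of strength $\mathcal C$ for $k\gg N^{4/7}$, well below the cutoff $1/a\propto N$. It is too weak to constrain the measured momenta.

In conclusion, within Bogoliubov theory the $k^{-4}$ tail of the quantum depletion does not survive a sudden or exponential release at constant scattering length. It is replaced by the laws (3) and (4). This supports the finding of Ref. [6] that the observed tails are not a property of the pure condensate. How impurities generate them remains open, as does the extension of Eq. (7) to axially trapped clouds and to radial momenta.

## Supplementary material

The first four subsections prove Eqs. (3)–(5) together. In case (III), $g$ stands for $4\pi a'$ when $t>0$. We write $(f,\chi)=\int\bar f\chi$ and $\|O\|_*=\langle O^\dagger O\rangle^{1/2}$. Constants $C$ are independent of $k$ and $t$.

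### Condensate during the time of flight

Put $\ell=\sqrt{1+t^2}$, $\tau=\arctan t$ and

$$
\phi(t,\mathbf r)=\ell^{-3/2}\,e^{i\mu t+itr^2/2\ell^2}\,\Phi(\tau,\mathbf y),\qquad \mathbf y=\mathbf r/\ell .\tag{9}
$$

This lens transform maps the whole expansion to $0\le\tau\le\pi/2$, where

$$
i\partial_\tau\Phi=\big[-\tfrac12\Delta+\tfrac12y^2+\lambda\ell^4V(\mathbf y)+g\cos\tau\,|\Phi|^2\big]\Phi .
$$

The term in $\lambda$ is present only in case (II). All coefficients are smooth on the closed interval, and the coupling is non-negative and non-increasing. The energy thus obeys $d\mathcal E/d\tau\le C\mathcal E$ and stays bounded.

A solution of the three-dimensional cubic equation with a quadratic potential persists, and keeps its weighted Sobolev regularity, as long as $\|\nabla\Phi\|_2+\|\mathbf y\Phi\|_2$ is bounded [10]. Since $\phi_0$ is a Schwartz function, $\Phi$ is smooth on $[0,\pi/2]$ with values in Schwartz space.

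Let $W=\ell^{-3}(1+r/\ell)^{-M}$. We write $O(W)$ for a function bounded by $CW$ for every $M$, together with each of its spatial derivatives. Equation (9) shows that $\phi$ and its time derivatives are $O(\ell^{3/2}W)$. Hence $|\phi|^2$ and $p=g\phi^2$ are $O(W)$. The $L^\infty$, $L^2$ and $L^1$ norms of $W$ scale as $\ell^{-3}$, $\ell^{-3/2}$ and $1$.

The pairing term in Eq. (1) has norm $O(\ell^{-3})$, which is integrable in time. By Gronwall's inequality, for all $t\ge0$,

$$
\|(\chi,\psi(t))\|_*+\|(\chi,\psi^\dagger(t))\|_*\le C\|\chi\|_2 .\tag{10}
$$

### Dressing of the field by virtual pairs

Let $U=\lambda V+2g|\phi|^2-\mu$ and $h=-\frac12\Delta+U$. For a one-body operator $Z(t)$, define $c=\psi-Z\psi^\dagger$. Equation (1) and its adjoint give the identity

$$
i\partial_tc=(h+Z\bar p)\,c+R\psi^\dagger+F,\qquad R=hZ+Zh+p+Z\bar pZ-i\partial_tZ .\tag{11}
$$

The term $F$ comes from the projectors. It is a finite sum of functions $\chi$ or $Z\chi$, multiplied by $(\chi',\psi)$ or $(\chi',\psi^\dagger)$. Here $\chi$ and $\chi'$ are multiples of $\phi$, $|\phi|^2\phi$ or their conjugates, with $\chi=O(\ell^{-3/2}W)$ and $\|\chi'\|_2\le1$.

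We say that an operator has order $n$ if its Weyl symbol satisfies $\partial_t^j\partial_{\mathbf k}^\beta\sigma=O\big((1+k)^{n-|\beta|}W\big)$ for all $j,\beta$. For $t<0$ we set $\ell=1$. We use the following standard facts [11], which hold uniformly in $t$:

- Orders add under composition, and the symbol of a product has the Moyal expansion.
- A formal series of decreasing orders has an asymptotic sum.
- A symbol with all derivatives bounded defines a bounded operator on every Sobolev space.
- The Hilbert-Schmidt (HS) norm is proportional to the $L^2$ norm of the symbol.

Let $z$ be the symbol of $Z$. Odd Moyal terms cancel in $hZ+Zh$, so the symbol of $R$ is

$$
k^2z+p-\mathcal Dz-\tfrac14\sum_{ij}(\partial_i\partial_jU)\,\partial_{k_i}\partial_{k_j}z+\bar pz^2+\dots,\qquad \mathcal D=i\partial_t+\tfrac14\Delta-2U .
$$

For $z$ of order $-2$, the omitted terms have order at most $-5$. We seek $z\sim\sum_{j\ge2}z_j$, with $z_j$ homogeneous of degree $-j$ in $\mathbf k$ and cut off near $k=0$. Only the term $k^2z$ raises the order, so each $z_j$ is determined by the preceding ones. This yields $Z$ of order $-2$ for which $R$ has order $-\infty$.

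The first terms are $z_3=z_5=0$ and

$$
z_2=-\frac p{k^2},\qquad z_4=-\frac{\mathcal Dp}{k^4},\qquad
z_6=-\frac{\mathcal D^2p+|p|^2p}{k^6}+\frac p{k^6}\Big[\tfrac12\Delta U-2(\hat{\mathbf k}\cdot\nabla)^2U\Big].
$$

We now eliminate the time derivatives of $\phi$ with Eq. (1). This gives

$$
\mathcal D\phi^2=\tfrac12\big[(\nabla\phi)^2-\phi\Delta\phi\big]-2g|\phi|^2\phi^2 ,
$$

which does not contain the trap.

In a second application of $\mathcal D$, the trap enters through $i\partial_t\phi=\lambda V\phi+\dots$, through $i\partial_t\bar\phi=-\lambda V\bar\phi+\dots$, and through $-2U$. The terms in $V$ and $\nabla V$ cancel, leaving $-\frac12\lambda\phi^2\Delta V$. Therefore

$$
z_6=\lambda\,p\,\Lambda/k^6+(\text{terms that do not contain }\lambda V).
$$

The derivative $\dot\lambda$ first appears in $z_8$, and only through $i\partial_tz_6/k^2$.

We carry out the construction separately for $t<0$ and $t>0$. It gives a static operator $Z^-$, an operator $Z^+(t)$, and dressed fields $c^\pm$. Both $\phi$ and $\psi$ are continuous at the release, so

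$$
c^+(0)=c^-+D\psi^\dagger(0),\qquad D=Z^--Z^+(0).\tag{12}
$$

With $p_0=4\pi a\phi_0^2$, the leading symbol of $D$ is

$$
d=\frac{p_0\Lambda}{k^6}\ \ \text{(I)},\qquad d=\frac{ip_0\Lambda}{t_rk^8}\ \ \text{(II)},\qquad d=-\Big(1-\frac{a'}a\Big)\frac{p_0}{k^2}\ \ \text{(III)} .\tag{13}
$$

We denote its degree by $-\alpha$, with $\alpha=6,8,2$ respectively.

### Dressed field in the trap

We show that $c^-$ has no power-law tail. Write $\psi(0)=\sum_j(u_jb_j+v_jb_j^\dagger)$, with real mode functions, energies $\epsilon_j>0$ growing as a power of $j$, and Bose occupations $\nu_j$.

The in-trap depletion $\sum_j\|v_j\|_2^2$ is finite. This is the criterion of Ref. [12]: the pairing operator, multiplied on both sides by the inverse square root of the one-body operator in Eq. (1), is HS with norm below one. Completeness then shows that $\sum_j|u_j\rangle\langle u_j|=Q+\sum_j|v_j\rangle\langle v_j|$ is bounded.

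The dressed field is

$$
c^-=\sum_j\big[(u_j-Z^-v_j)\,b_j+w_jb_j^\dagger\big],\qquad w_j=v_j-Z^-u_j .
$$

An operator of order $-2$ is HS in three dimensions, so $\sum_j\|w_j\|_2^2<\infty$.

Let $H_{\rm ho}$ be the harmonic oscillator with frequencies $\omega_i$, and put $\|\chi\|_{(n)}=\|H_{\rm ho}^n\chi\|_2$. The coefficient of $b_j^\dagger$ in Eq. (11) gives

$$
(H_{\rm ho}+\epsilon_j)\,w_j=-(h-H_{\rm ho}+Z^-p)\,w_j-y_j .
$$

Here $y_j$ is obtained from $u_j$ and $v_j$ by fixed operators with Schwartz kernels, so $\sum_j\|y_j\|_{(n)}^2<\infty$ for every $n$. The operator in parentheses on the right is bounded in each of these norms. Since $\epsilon_j>0$,

$$
\|w_j\|_{(n+1)}\le C\big(\|w_j\|_{(n)}+\|y_j\|_{(n)}\big)
$$

uniformly in $j$. By induction, $\sum_j\|w_j\|_{(n)}^2<\infty$ for every $n$.

The mode equations bound $\|u_j\|_{(n)}$ and $\|v_j\|_{(n)}$ by powers of $1+\epsilon_j$, while $\nu_j$ decays exponentially in $\epsilon_j$. Hence, for every $n$,

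$$
\sum_j\Big[\nu_j\|u_j-Z^-v_j\|_{(n)}^2+(1+\nu_j)\|w_j\|_{(n)}^2\Big]<\infty .\tag{14}
$$

### Propagation to the far field

Here $Z=Z^+$ and $c=c^+$. Set $\eta_i(t)=J_0(2\omega_it_re^{-t/2t_r})$ in case (II), and $\eta_i=1$ otherwise. These functions are positive, solve $\ddot\eta_i+\lambda\omega_i^2\eta_i=0$, and approach 1 exponentially. The waves

$$
e_{\mathbf k}=e^{i\mu t}\prod_i\eta_i^{-1/2}\exp\Big[\frac{ik_ir_i}{\eta_i}+\frac{i\dot\eta_ir_i^2}{2\eta_i}-\frac{ik_i^2}2\int_0^t\frac{dt'}{\eta_i^2}\Big]
$$

solve the non-interacting equation and become plane waves at late times. At each $t$, the map $\chi\mapsto(2\pi)^{-3/2}(e_{\mathbf k},\chi)$ is unitary.

The interaction terms acting on $c$ in Eq. (11) have norm $O(\ell^{-3})$. The operators $Z$ and $R$, and those in $F$, have HS norm $O(\ell^{-3/2})$. By Eq. (10) and Duhamel's formula, $c$ and $\psi$ approach the same freely evolving field in the norm $(\int\|\cdot\|_*^2\,d^3r)^{1/2}$. The ballistic limit therefore exists, and

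$$
n_\infty(\mathbf k)=(2\pi)^{-3}\|A_{\mathbf k}\|_*^2,\qquad A_{\mathbf k}=\lim_{t\to\infty}(e_{\mathbf k},c).
$$

*Action on fast waves.* Let $K$ have order $n\le0$ and symbol $\sigma$, and put $\kappa_i=k_i/\eta_i$. The symbol of $e_{\mathbf k}^{-1}Ke_{\mathbf k}$ at momentum $\mathbf q$ is $\sigma$ evaluated at $\kappa_i+r_i\dot\eta_i/\eta_i+q_i$. All its derivatives are $O(\ell^{-3})$ uniformly in $\mathbf k$, and so is its norm on each Sobolev space.

The shift $r_i\dot\eta_i/\eta_i$ is at most $Cr/\ell$, and its powers are absorbed by $W$. We expand around $\boldsymbol\kappa$, using Taylor's formula and $(1+|\boldsymbol\kappa+\mathbf q|)^{-1}\le(1+q)/(1+\kappa)$. For any $\chi$ whose derivatives are all bounded, this gives

$$
K(e_{\mathbf k}\chi)=e_{\mathbf k}\big[\sigma(\mathbf r,\boldsymbol\kappa)\,\chi+O(k^{n-1}W)\big].\tag{15}
$$

*Outgoing waves.* We solve $i\partial_tf_{\mathbf k}=(h+pZ^\dagger)f_{\mathbf k}$ in the form $f_{\mathbf k}=e_{\mathbf k}(1+\rho)$, with $\rho\to0$ at late times. In the coordinates $r_i/\eta_i$, the equation is

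$$
\rho(t)=i\int_t^\infty e^{i\Theta(t,t')}B(t')\,[1+\rho(t')]\,dt',\qquad B=e_{\mathbf k}^{-1}\big(2g|\phi|^2+pZ^\dagger\big)e_{\mathbf k},
$$

where $\Theta$ is the Fourier multiplier $\int_t^{t'}\sum_i(k_iq_i+q_i^2/2)\,\eta_i^{-2}\,dt''$.

In any Sobolev norm, $\|B\|\le C\ell^{-3}$ and $\|B1\|\le C\ell^{-3/2}$. This Volterra equation thus has a solution with $\|\rho(t)\|\le C\ell^{-1/2}$, uniformly in $\mathbf k$. In particular, all derivatives of $1+\rho$ are bounded.

We also need $\|\rho(0)\|_2\to0$ as $k\to\infty$. By Eq. (15), $B1=2g|\phi|^2+O(k^{-2}W)$. Let $\rho_1$ be the first iterate with source $2g|\phi|^2$. Gronwall's inequality gives

$$
\|\rho(0)\|_2\le\|\rho_1(0)\|_2+C\int_0^\infty\ell^{-3}\|\rho_1(t)\|_2\,dt+Ck^{-2}.
$$

The coefficient of $k$ in $\partial_{t'}\Theta$ is $\sum_i\hat k_iq_i/\eta_i(t')^2$. It is analytic in $t'$ and tends to $\hat{\mathbf k}\cdot\mathbf q$, so it has finitely many zeros for almost every $\mathbf q$. By the Riemann-Lebesgue lemma, the Fourier transform of $\rho_1(t)$ tends to zero almost everywhere.

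That transform is dominated by the time integral of the modulus of the transformed source, which lies in $L^2(d^3q)$ by Minkowski's inequality. Dominated convergence, first in $\mathbf q$ and then in $t$, proves the claim.

*The tail.* Since $\|f_{\mathbf k}-e_{\mathbf k}\|_2\to0$ at late times, Eqs. (11) and (12) give

$$
A_{\mathbf k}=\big(D^\dagger f_{\mathbf k}(0),\psi^\dagger(0)\big)+\big(f_{\mathbf k}(0),c^-\big)-i\int_0^\infty\big(f_{\mathbf k},R\psi^\dagger+F\big)\,dt .
$$

All terms but the first are $O(k^{-n})$ for every $n$:

- For $c^-$, this follows from Eq. (14) by repeated integration by parts in $\mathbf r$.
- For $R$, Eqs. (10) and (15) bound the integrand by $C\|R^\dagger f_{\mathbf k}\|_2\le Ck^{-n}\ell^{-3/2}$.
- For $F$, integration by parts against $\chi=O(\ell^{-3/2}W)$ gives the same bound.

Put $G_{\mathbf k}=\kappa^\alpha D^\dagger f_{\mathbf k}(0)$. The squared norm of the first term is

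$$
\kappa^{-2\alpha}\big(G_{\mathbf k},(Q+\Gamma)G_{\mathbf k}\big),\qquad \Gamma=\sum_j\big[\nu_j|u_j\rangle\langle u_j|+(1+\nu_j)|v_j\rangle\langle v_j|\big].
$$

By Eq. (15) and $\rho(0)\to0$, we have $G_{\mathbf k}=e_{\mathbf k}(0)\,\bar d(\mathbf r,\hat{\boldsymbol\kappa})+o(1)$ in $L^2$. This family is bounded and converges weakly to zero. The compact operator $Q+\Gamma-1$ therefore drops out of the limit, and

$$
\lim_{k\to\infty}\kappa^{2\alpha}\,n_\infty(\mathbf k)=\frac{1}{(2\pi)^3\prod_i\eta_i(0)}\int|d(\mathbf r,\hat{\boldsymbol\kappa})|^2\,d^3r .
$$

Inserting Eq. (13) proves Eqs. (3)–(5). ∎

### Explicit bound for a cylindrical condensate

Set $\omega=1$ and $k=k_z$, so that the hypothesis of Eq. (7) is $k^2\ge8\mu$. From now on $p=g\phi_0^2$ and $h=-\frac12\Delta_\perp+V+2p-\mu$ act in the transverse plane. Then $N_{\rm Tan}=\|p\|_2^2/4\pi k^2$.

The ground-state equation gives $\mu\ge1$ and $h\ge0$. Evaluated at the maximum of $\phi_0$, it gives $p\le\mu$. Multiplied by $g\phi_0$ and integrated, it gives $\|p\|_2^2\le\int(\mu-V)_+\,p$, and hence $\|p\|_2^2\le\int(\mu-V)_+^2=2\pi\mu^3/3$.

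The two-dimensional lens transform leaves the condensate stationary [13], and the projectors do not affect modes with $k\ne0$. With dots denoting $\partial_\tau$,

$$
i\dot\psi_k=H\psi_k+p\,\psi_{-k}^\dagger,\qquad H=h+s/2,\qquad s=k^2/\cos^2\tau .
$$

Collect the coefficients of the initial creation operators in $\psi_k$ and $\psi^\dagger_{-k}$ into operators $v$ and $u$. They obey $i\dot v=Hv+pu$, $i\dot u=-Hu-pv$ and $u^\dagger u-v^\dagger v=1$. The number of atoms with momentum $k$ is $\|v\|_{\rm HS}^2$.

*Growth of the excitation number.* Take any trial operator with $\|Z\|<1$, and let $R=HZ+ZH+p+ZpZ-i\dot Z$. Define

$$
S=1-ZZ^\dagger,\quad \tilde S=1-Z^\dagger Z,\quad \tilde v=S^{-1/2}(v-Zu),\quad\tilde u=\tilde S^{-1/2}(u-Z^\dagger v),
$$

and $\mathcal N=\|\tilde v\|_{\rm HS}^2$. Expanding the products gives $\tilde u^\dagger\tilde u-\tilde v^\dagger\tilde v=1$, so $\|\tilde u\|^2\le1+\mathcal N$.

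With $w=v-Zu$ and $\mathcal M=H+Zp$, direct differentiation gives

$$
i\dot w=\mathcal Mw+Ru,\qquad i\dot S=\mathcal MS-S\mathcal M^\dagger+RZ^\dagger-ZR^\dagger .
$$

The terms in $\mathcal M$ cancel in the derivative of $\mathcal N={\rm tr}\,w^\dagger S^{-1}w$. Using $u-Z^\dagger S^{-1}w=\tilde S^{-1/2}\tilde u$, we obtain $\dot{\mathcal N}=2\,{\rm Im\,tr}\,(\tilde v^\dagger S^{-1/2}R\tilde S^{-1/2}\tilde u)$. Therefore

$$
\Big|\frac d{d\tau}\,{\rm arsinh}\sqrt{\mathcal N}\Big|\le\frac{\|R\|_{\rm HS}}{1-\|Z\|^2}.\tag{16}
$$

This expresses the invariance of Siegel's metric [14]. We apply it to a second-order superadiabatic [15] choice of $Z$.

*Instantaneous ground state.* Let $\mathcal LY=hY+Yh$. The map $(s+\mathcal L)^{-1}Y=\int_0^\infty e^{-sx}e^{-xh}Ye^{-xh}dx$ has norm at most $1/s$, both on bounded and on HS operators.

By the Feynman-Kac formula, the kernel of $e^{-xh}$ is non-negative and bounded by that of $e^{x\mu+x\Delta_\perp/2}$. Passing to Fourier space,

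$$
\|(s+\mathcal L)^{-1}p\|_{\rm HS}^2\le\int\frac{d^2q}{(2\pi)^2}\frac{\|p\|_2^2}{(s-2\mu+q^2)^2}\le\frac{\|p\|_2^2}{3\pi s}.
$$

Since $\mu/s\le1/8$, the equation $X=-(s+\mathcal L)^{-1}(p+XpX)$ is a contraction on the ball $\|X\|\le0.128$. Its solution is smooth in $s$ and satisfies

$$
\|X\|_{\rm HS}\le\frac{\|p\|_2}{0.984\sqrt{3\pi s}}\le1.18\sqrt{N_{\rm Tan}}\,\cos\tau .
$$

In the trap, each column $w_j$ of $v-Xu$ obeys $(H+Xp+\epsilon_j)w_j=0$. This operator has positive real part, so $w_j=0$. Thus $\mathcal N=0$ for $Z=X$ at $\tau=0$.

*Derivatives.* Primes denote $\partial_s$, and $|\cdot|$ denotes either the operator norm or the HS norm. Let $\mathcal JY=(s+\mathcal L)Y+XpY+YpX$ and $\mathcal G=\mathcal J^{-1}$. Then $X'=-\mathcal GX$ and $\mathcal G'=-\mathcal G\mathcal J'\mathcal G$.

With $\gamma=1/(1-0.032)$, one finds in turn

$$
\|\mathcal G\|\le\frac\gamma s,\quad \|\mathcal J'\|\le\gamma,\quad \|\mathcal G'\|\le\frac{\gamma^3}{s^2},\quad |X''|\le\frac{2\gamma^3|X|}{s^2},\quad\|\mathcal J''\|\le\frac{0.064\,\gamma^3}s,\quad \|\mathcal G''\|\le\frac{2\gamma^6}{s^3}.
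$$

Put $\delta=1.07/s\ge\gamma^2/s$. For $n\le2$, we then have $\|\mathcal G^{(n)}\|\le n!\,\delta^{n+1}$ and $|X^{(n)}|\le n!\,\delta^n|X|$.

Define $X_1=\mathcal G^2X$, $Y_1=\mathcal GX_1$ and $Y_2=\mathcal G(X_1'+X_1pX_1)$. By the Leibniz rule, $X_1$, $X_1'$ and $X_1''$ are bounded by $\delta^2|X|$, $3\delta^3|X|$ and $12\delta^4|X|$. Since $\mu\delta\|X\|\le0.018$,

$$
|Y_1|\le\delta^3|X|,\quad |Y_1'|\le4\delta^4|X|,\quad |Y_2|\le3.02\,\delta^4|X|,\quad |Y_2'|\le15.2\,\delta^5|X| .
$$

*Trial operator.* Take $Z=X+Z_1+Z_2$, with $Z_1=-i\dot sX_1$ and $Z_2=\ddot sY_1+\dot s^2Y_2$. These satisfy $\mathcal JZ_1=i\dot X$ and $\mathcal JZ_2=i\dot Z_1-Z_1pZ_1$. Hence

$$
R=-i\dot Z_2+Z_1pZ_2+Z_2pZ_1+Z_2pZ_2,\qquad \dot Z_2=(\partial_\tau^3s)\,Y_1+\dot s\ddot s\,(Y_1'+2Y_2)+\dot s^3Y_2' .
$$

With $t=\tan\tau$, the first three derivatives of $s$ are $2ts$, $(2+6t^2)s$ and $(16t+24t^3)s$. It follows that

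$$
|Z_1|\le2.3\,t\,\frac{|X|}s,\qquad|Z_2|\le(2.5+24t^2)\frac{|X|}{s^2},\qquad|\dot Z_2|\le(73t+360t^3)\frac{|X|}{s^2}.
$$

Because $s\ge8\mu(1+t^2)$ and $\mu\ge1$, both $\mu\|Z_1\|$ and $\mu\|Z_2\|$ are below $0.02$. Thus $\|Z\|\le0.17$ and $\|R\|_{\rm HS}\le\|\dot Z_2\|_{\rm HS}+0.06\|Z_2\|_{\rm HS}$.

At $\tau=0$ we first move $Z$ linearly from $X$ to $X+Z_2(0)$ with the fields frozen. Equation (16) applies to this step with $H=p=0$. We then integrate it up to $\tau=\pi/2$, where $\|Z\|_{\rm HS}\to0$ and $\mathcal N\to N_\infty$.

The integrals of $t^n\cos^5\tau$ over $[0,\pi/2]$ are $\frac8{15},\frac15,\frac2{15},\frac2{15}$ for $n=0,1,2,3$. We obtain

$$
{\rm arsinh}\sqrt{N_\infty}\le1.03\times1.18\times(2.5+14.6+48+0.3)\frac{\sqrt{N_{\rm Tan}}}{k^4}\le\frac{80\sqrt{N_{\rm Tan}}}{k^4}.
$$

Finally, $N_{\rm Tan}\le\mu^3/6k^2$, so the right side is below $0.19$. In that range $\sinh x\le1.01x$. Hence $N_\infty\le7\times10^3\,N_{\rm Tan}/k^8$, which is Eq. (7). ∎

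### Moment bound for the exact dynamics

Let $H_0\ge0$ be the $N$-body Hamiltonian without the trap, $\mathcal V=\sum_jV(\mathbf r_j)$, and $\Psi$ the normalized initial eigenstate. As in the two-body calculation of Ref. [4], we start from $H_0\Psi=(E-\mathcal V)\Psi$. Applying $H_0$ again gives an expression free of the interaction:

$$
H_0^2\Psi=(E-\mathcal V)^2\Psi+\nabla\mathcal V\cdot\nabla\Psi+\tfrac12(\Delta\mathcal V)\Psi .\tag{17}
$$

Since $E\ge\frac N2\sum_i\omega_i$ and $N\ge2$, we have $|\nabla\mathcal V|^2\le2E^2\mathcal V$ and $\Delta\mathcal V\le2E^2$. The last term of Eq. (17) thus has norm at most $E^2$.

For real $f$, multiplying the eigenvalue equation by $f^2\bar\Psi$ and integrating by parts gives $\langle f^2\mathcal V\rangle\le E\langle f^2\rangle+\frac12\langle|\nabla f|^2\rangle$. With $f^2=\mathcal V^j$, this becomes

$$
\langle\mathcal V^{j+1}\rangle\le E\langle\mathcal V^j\rangle+\tfrac14j^2E^2\langle\mathcal V^{j-1}\rangle .
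$$

Iterating from $j=0$ gives $\langle\mathcal V^4\rangle\le\frac{81}{16}E^4$. As $(E-\mathcal V)^4\le E^4+\mathcal V^4$, the first term of Eq. (17) has norm at most $\frac14\sqrt{97}\,E^2$.

Multiplying the eigenvalue equation by $\mathcal V\bar\Psi$ gives

$$
\tfrac12\int\mathcal V|\nabla\Psi|^2\le\langle\mathcal V(E-\mathcal V)\rangle+\tfrac14\Delta\mathcal V\le\tfrac34E^2 .
$$

The middle term of Eq. (17) therefore has norm at most $\sqrt3\,E^2$. Altogether, $\|H_0^2\Psi\|^2\le27E^4$.

For a repulsive short-range interaction there are no bound clusters. By asymptotic completeness [16], every state then ends as $N$ free atoms, whose total kinetic energy has the same distribution as $H_0$. Since $\sum_jk_j^8\le(\sum_jk_j^2)^4$, the eighth moment of $n_\infty$ is at most $16\times27\,E^4$, which is Eq. (8). ∎
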